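\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{situation}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\dom}{dom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\tpsi}{\widetilde{\psi}}

\begin{document}

\title{Short Proofs of Two Group Chunk Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of O'Gorman's work on group
chunks. The first embeds a group chunk on a site in a universal sheaf of
groups. The second, a scheme-theoretic form of a construction of Hrushovski,
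produces an Artin group chunk from a family of birational maps over a
Noetherian base.

For the first theorem, we form a group of germs and read off its properties
from one formula. For the second, we descend one identity between birational
maps along three flat morphisms. This argument also shows that one of the
three hypotheses of the theorem follows from the other two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A group often first appears as a generically defined multiplication, or less
directly as a family of generically defined bijections. Recovering the group
from such data is a basic step in the construction of Jacobians and N\'eron
models, and in the group configuration theorem of model theory. O'Gorman
\cite{OG} has recently proved a general geometric theorem for each kind of
data, with a view to an algebro-geometric group configuration theorem. The
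proofs rest on an extensive calculus of partial morphisms and of rational
families. Our purpose is to prove both theorems without that calculus.

\subsection{Background}
Weil \cite{Weil} showed that a birational group law on a variety comes from an
algebraic group. Artin \cite{Artin} extended this to schemes, and Hrushovski
\cite{Hru} to stable theories. In \cite[\S5.2]{BLR} and \cite{ER} the group is
obtained inside a group of birational maps, as the subgroup generated by the
left translations. Edixhoven and Romagny also prove that birational maps
satisfy fppf descent in their setting.

Hrushovski treated families of bijections as well; see
\cite[Lemma~5.4]{Bays}. Given germs $f_a$, suppose that the germ
$f_a^{-1}f_b$ is independent of $a$ and of $b$ separately. Then the germs of
this form are generically closed under composition, because
$(f_a^{-1}f_b)(f_b^{-1}f_c)=f_a^{-1}f_c$. A related statement for varieties is
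\cite[Proposition~2]{Weil}. In the geometric version \cite{OG}, a germ is
replaced by the point of a Hilbert scheme given by its closed graph. Over a
field, this way of parametrizing birational maps appears in Hanamura
\cite{Han} and in \cite[\S3]{RUvS}.

\subsection{Overview of Main Results}
The proofs below use no result of \cite{OG}. All terms in the statements are
defined in the body of the paper.

\subsubsection{Group Chunks on Sites}
We first prove the theorem of \cite[\S1.3.2 and \S\S4.3--4.4]{OG}.

\begin{thm}\label{thm:sites}
Let $X$ be a presheaf of partial magmas on a small category $\C$.
\begin{enumerate}
\item There is a universal morphism from $X$ to a presheaf of groups.
\item Suppose $\C$ is a site and $X$ is a group chunk. Then the words in the
left translations of $X$ and their inverses, modulo compatibility $\sim$, form
a separated presheaf of groups $G$. The natural morphism $\iota\colon X\to G$
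is injective, and is universal among morphisms to separated presheaves of
groups.
\item In the setting of \textup{(2)}, $X\to G^+$ is universal among morphisms
to sheaves of groups. If $X$ is locally nontrivial, then
$G^+\simeq(X^2/{\sim})^+$.
\end{enumerate}
\end{thm}

The overview in \cite{OG} omits the word ``separated'' from the universal
property in (2). It is present in the version proved there, and it is
necessary (Remark~\ref{rem:separated}).

The main step in \cite{OG} is to show that compatibility of words can be
checked locally at one point. This is what makes $\sim$ transitive, so that a
quotient can be formed. We avoid that step by starting from germs of words,
which form a group for formal reasons. That germs are the same as
compatibility classes then takes one line. The only ingredient we keep is
O'Gorman's lemma that long words are locally defined (Lemma~\ref{lem:long}).

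\subsubsection{Group Chunks from Rational Families}
Next we prove the theorem of \cite[Chapter~10]{OG}.

\begin{thm}[see Theorem~\ref{thm:main}]
Let $\phi$ be an invertible family from $X$ to $Y$ over $A$. Here the base $S$
is Noetherian, $A$ is fppf over $S$ with geometrically integral fibers, $X$ is
$S$-birationally projective, and $Y$ is locally Noetherian. Suppose that
$\psi=\phi^\dagger*\phi$ is tame, and that the maps $A^2\dto A\times_SZ(\psi)$
sending $(a,b)$ to $(a,\zeta_\psi(a,b))$ and to $(b,\zeta_\psi(a,b))$ are
faithfully flat. Then composition induces an $S$-rational operation on
$Z(\psi)$, which restricts to an Artin group chunk on an $S$-dense open.
\end{thm}

The statement in \cite{OG} also assumes that three composite families have
$S$-generically flat closed graphs. We obtain this as a conclusion.

From \cite{OG} we retain the descent of $\psi$ to a canonical family on
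$Z(\psi)$, and the use of $A^3$ to cover $Z(\psi)^2$. The simplification has
two sources. First, we treat families as elements of groups $\Bir(T)$ and pull
them back only along flat morphisms. Then no theory of diffuse morphisms, or of
canonical families of inverses and composites, is required, and associativity
is inherited from $\Bir(T)$. Second, we construct the graph of the operation as
the image of one map $A^3\dto Z(\psi)^3$, so that its three projections are
open immersions by construction. The final shrinking is a special case of
\cite[Proposition~3.2]{Artin} (compare \cite[Proposition~5.2/2]{BLR}), and we
include its proof.

\subsection{Future Directions}
Integrality of the fibers of $A$ is used to pass from flatness to faithful
flatness, and in the final shrinking. We do not address the suggestion in
\cite{OG} that reducible fibers could be allowed; these are the two places
where a new argument would be needed.

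\subsection{Notation}
Sites are small, and ``locally'' means on the members of a covering sieve. We
use the same letter for a section and its restrictions. The sheafification of
a separated presheaf $F$ is $F^+$. From Section~\ref{sec:prelim} on, $S$ is a
Noetherian scheme, all schemes and morphisms are over $S$, and juxtaposition of
schemes denotes their product over $S$. Coordinate projections are written
$\rho_i$ and $\rho_{ij}$. ``Fppf'' means flat, surjective and locally of finite
presentation.

\section{Group Chunks on Presheaves}

This section proves Theorem~\ref{thm:sites}. It is independent of the later
sections.

\subsection{Group Chunks}
A \emph{presheaf of partial magmas} is a presheaf $X$ with a morphism
$(a,b)\mapsto ab$ from a subpresheaf of $X^2$ to $X$. Morphisms must preserve
every product that is defined. We call $X$ \emph{cancellative} if in an
equation $ab=c$ any two of $a,b,c$ determine the third.

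Suppose $X$ is cancellative. For $a\in X(T)$ and $T'\to T$, we have a partial
injection $\lambda_a\colon z\mapsto az$ of $X(T')$, with partial inverse
$\lambda_a^\dagger$. The symbols $\lambda_a,\lambda_a^\dagger$ are the
\emph{letters} over $T$. A \emph{word} over $T$ is a finite, possibly empty,
string of letters. It acts on each $X(T')$ by composition of partial maps, and
this action commutes with restriction. Words $w,w'$ are \emph{compatible},
written $w\sim w'$, if $w(z)=w'(z)$ for every $T'\to T$ and every $z\in X(T')$
at which both are defined. On $X^2$ we put $(a,b)\sim(c,d)$ if
$\lambda_a\lambda_b^\dagger\sim\lambda_c\lambda_d^\dagger$.

\begin{dfn}[{\cite[\S4.2]{OG}}]
A \emph{group chunk} on a site is a separated, cancellative presheaf of partial
magmas $X$ with the following properties.
\begin{enumerate}
\item \emph{Strong associativity:} $\alpha(bc)=\alpha(b)c$ for every letter
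$\alpha$, whenever both sides are defined.
\item \emph{Large domain:} given a nonempty finite set of words of length two
over $T$, locally on $T$ there is a point at which all of them are defined.
\end{enumerate}
It is \emph{locally nontrivial} if it has a section locally on every $T$.
\end{dfn}

\begin{lem}\label{lem:long}
Let $X$ be a group chunk with $X(T)\neq\emptyset$. Given finitely many words
over $T$, locally on $T$ there is a point at which all of them are defined.
\end{lem}

\begin{proof}
Fix a nonempty finite set $E$ of letters, and consider only words in $E$. We
show by induction on $n$ that locally there is a point at which all words of
length at most $n$ are defined. The case $n=0$ is clear. Let $x$ be such a
point for $n$. Since the domain is large, locally there is a $y$ such that
$\alpha(w(x)y)$ is defined for all $\alpha\in E$ and all $w$ of length at most
$n$. Strong associativity, applied one letter at a time, gives $w(xy)=w(x)y$
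for these $w$. Hence every $\alpha w$ is defined at $xy$.
\end{proof}

\subsection{Universal Morphisms to Groups}
Let $f$ be a morphism from a cancellative $X$ to a presheaf of groups. Extend
$f$ multiplicatively to words by $f(\lambda_a)=f(a)$ and
$f(\lambda_a^\dagger)=f(a)^{-1}$. By induction on length,
\begin{equation}\label{eq:eval}
f(w(z))=f(w)f(z)\qquad\text{whenever $w(z)$ is defined.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sites}]
(1) Assign to $T$ the group generated by $X(T)$, with a relation $ab=c$ for each
product defined over $T$. This is functorial in $T$ and has the universal
property.

(2) Say that words $w,w'$ over $T$ have the same \emph{germ} if there is a
finite set $\Sigma$ of words over $T$ such that $w(z)$ and $w'(z)$ are defined
and equal whenever $T'\to T$, $z\in X(T')$, and all words of $\Sigma$ are
defined at $z$. Taking unions of sets $\Sigma$ shows that this is an
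equivalence relation. It respects concatenation: for $vw,vw'$ use
$\Sigma\cup\{vw\}$, and for $wv,w'v$ use $\Sigma v\cup\{v\}$. Compatible words
have the same germ, as we may take $\Sigma=\{w,w'\}$. Since
$\lambda_a\lambda_a^\dagger$ and $\lambda_a^\dagger\lambda_a$ are compatible
with the empty word, the germs $[w]$ form a presheaf of groups $G$. By
associativity, $\iota(a)=[\lambda_a]$ defines a morphism $\iota\colon X\to G$.

If $\iota(a)=\iota(b)$, then by Lemma~\ref{lem:long} there is locally a $z$ with
$az=bz$. Cancellation and separatedness give $a=b$, so $\iota$ is injective.

If $[w]=[w']$ and both words are defined at $z$, then \eqref{eq:eval} gives
\[
\iota(w(z))=[w]\,\iota(z)=[w']\,\iota(z)=\iota(w'(z)),
\]
so $w(z)=w'(z)$. Thus germs are exactly compatibility classes. Compatibility
is a local condition because $X$ is separated, so $G$ is separated.

Now let $f\colon X\to H$ be a morphism to a separated presheaf of groups. We
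claim that $w\sim w'$ implies $f(w)=f(w')$. If $X(T)=\emptyset$, both words are
empty. Otherwise there is locally a $z$ with $w(z)=w'(z)$, by
Lemma~\ref{lem:long}. Then $f(w)=f(w')$ locally by \eqref{eq:eval}, and hence
globally. So $f$ extends to $G$, and the extension is unique because $\iota(X)$
generates $G$.

(3) The universal property follows from (2) and that of sheafification. The map
$(a,b)\mapsto\iota(a)\iota(b)^{-1}$ embeds $X^2/{\sim}$ in $G$. If $X$ is
locally nontrivial, then any word $w$ is locally defined at some $z$, and
$[w]=\iota(w(z))\iota(z)^{-1}$ by \eqref{eq:eval}. The embedding is therefore
locally surjective, so it is an isomorphism after sheafification.
\end{proof}

\begin{rem}\label{rem:separated}
In \cite{OG} only nonempty words are used, and the trivial group is adjoined
where $X(T)=\emptyset$. This gives the same $G$.

The presheaves in (1) and (2) can differ. Take the site with two objects and
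one nonidentity arrow $T'\to T$, which is a cover. Let $X$ be the one-point
presheaf, with its product defined over $T'$ only. This is a locally nontrivial
group chunk. The presheaf in (1) has value $\mathbb Z$ at $T$ and is trivial at
$T'$, so it is not separated.
\end{rem}

\section{Scheme-Theoretic Preliminaries}\label{sec:prelim}

Here we fix terminology and list the standard results that we use.

\begin{dfn}
An open $U\subset B$ is \emph{$S$-dense} if $U_{S'}$ is schematically dense in
$B_{S'}$ for every $S'\to S$. An \emph{$S$-rational map} is a morphism defined
on an $S$-dense open, up to agreement on a smaller $S$-dense open. It is
\emph{flat} if some representative is flat. It is \emph{faithfully flat},
respectively \emph{$S$-birational}, if some representative is a faithfully flat
morphism, respectively an isomorphism, onto an $S$-dense open.

An \emph{$S$-variety} is an fppf $S$-scheme of finite type with geometrically
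integral fibers. It need not be separated.
\end{dfn}

\begin{enumerate}
\item[(P1)] \cite[\S11.10]{EGA} $S$-density is transitive. It is preserved by
finite intersections, by products with an $S$-scheme, by preimages under flat
morphisms of locally Noetherian schemes, and by images under fppf morphisms. An
open of an $S$-variety is $S$-dense if and only if it meets every fiber.
\item[(P2)] \cite[Tag 081I]{Stacks} The schematic image of a quasicompact
morphism commutes with flat base change.
\item[(P3)] \cite[\S2]{EGA} Let $f\colon T\to B$ be fppf. Flatness of a
$B$-scheme, invertibility of a morphism of $B$-schemes, and equality of
subschemes of a $B$-scheme can be tested after base change along $f$. A
morphism out of $B$ is flat, or factors through a given subscheme, if the same
holds for its composite with $f$. If $T$ is reduced, so is $B$.
\item[(P4)] \cite{Gro} For $P$ projective over $S$, there is a separated
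$S$-scheme $\Hilb_P$, locally of finite type, whose points with values in a
locally Noetherian $T$ are the closed subschemes of $TP$ that are flat over $T$.
\end{enumerate}

A flat morphism of $S$-varieties is open, so its image is $S$-dense by (P1).
For $S$-rational maps between $S$-varieties, ``flat'' and ``faithfully flat''
therefore mean the same thing. By (P1) such maps can be composed, and their
composites and products are again flat.

\section{\texorpdfstring{$S$}{S}-Rational Families}

We now attach a group $\Bir(T)$ to each parameter scheme $T$, and prove the one
descent statement that we need. Parameter schemes are always locally of finite
type over $S$.

\subsection{Invertible Families}
An \emph{invertible family} from $X$ to $Y$ over $T$ is an $S$-birational map
$\phi\colon TX\dto TY$ commuting with the projections to $T$. (In \cite{OG}
this map is called $\overline\phi$, and $\phi$ is its second component.)
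Invertible families over $T$ can be composed and inverted. If $X,Y$ are locally
Noetherian and $u\colon T'\to T$ is flat, then by (P1) base change gives a
family $\phi_u$ over $T'$. This operation is transitive in $u$, and respects
composition and inverses. For families over a flat $S$-scheme $A$, the notation
of \cite{OG} reads
\[
\phi^\dagger=\phi^{-1}\ \text{ over $A$},\qquad
\phi'*\phi=\phi'_{\rho_1}\phi_{\rho_2}\ \text{ over $A^2$}.
\]

Let $X$ be projective over $S$, and let $\Bir(T)$ be the group of invertible
families from $X$ to $X$ over $T$. Represent $g\in\Bir(T)$ by an isomorphism
$O_1\to O_2$ between $S$-dense opens of $TX$. The \emph{closed graph}
$\Lambda(g)\subset TXX$ is the schematic closure of the graph $\Delta$ of this
isomorphism. It does not depend on the representative. Let
$p_1,p_2\colon TXX\to TX$ be the two projections over $T$. Since $X$ is
separated, $\Delta$ is closed in each $p_i^{-1}(O_i)$, and so
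\begin{equation}\label{eq:graph}
\Delta=\Lambda(g)\cap p_i^{-1}(O_i)\qquad(i=1,2).
\end{equation}
In particular, $\Lambda(g)$ determines $g$. By (P2),
\begin{equation}\label{eq:pullback}
\Lambda(g_u)=u^*\Lambda(g)\qquad\text{for flat } u\colon T'\to T.
\end{equation}

\subsection{Canonical Families}

\begin{dfn}[{\cite[\S9.3]{OG}}]
Let $\psi\in\Bir(B)$. Suppose $\Lambda(\psi)$ is \emph{$S$-generically flat},
that is, flat over an $S$-dense open of $B$. It is then classified by an
$S$-rational map $B\dto\Hilb_{XX}$. Write $Z(\psi)$ for the schematic image of
this map, and $\zeta_\psi\colon B\dto Z(\psi)$ for the induced map. We call
$\psi$ \emph{tame} if in addition $B$ is of finite type and $\zeta_\psi$ is
faithfully flat.

If $X$ is only \emph{$S$-birationally projective}, meaning $S$-birational to a
projective $S$-scheme, then tameness refers to some such model. We fix that
model and call it $X$.
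\end{dfn}

\begin{situation}\label{sit}
Let $B$ be an $S$-variety and let $\psi\in\Bir(B)$ be tame. Choose an $S$-dense
open $V\subset B$ over which $\Lambda(\psi)$ is flat, and on which $\zeta_\psi$
is an fppf morphism $\zeta\colon V\to Z$ onto an $S$-dense open
$Z\subset Z(\psi)$. Let $\Lambda\subset ZXX$ be the restriction of the
universal subscheme, so that $\zeta^*\Lambda=\Lambda(\psi|_V)$.
\end{situation}

The scheme $Z$ is a separated $S$-variety. Indeed, it is a quasicompact
subscheme of $\Hilb_{XX}$, it is flat over $S$ by (P3), and its geometric
fibers are fppf images of integral schemes.

\begin{prop}\label{prop:descent}
In Situation~\ref{sit}, the following hold.
\begin{enumerate}
\item There is a unique $\theta\in\Bir(Z)$ with $\theta_\zeta=\psi|_V$. Its
closed graph is $\Lambda$.
\item If $x,y\colon T\to Z$ are flat and $\theta_x=\theta_y$, then $x=y$.
\item Let $f\colon T\to U$ be fppf, $z\colon T\to Z$ flat, and $g\in\Bir(U)$.
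Suppose $g_f=\theta_z$. Then $\Lambda(g)$ is flat over $U$, and it is
classified by a flat morphism $m\colon U\to Z$ with $m\circ f=z$ and
$\theta_m=g$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Represent $\psi|_V$ by an isomorphism $O_1\to O_2$ with graph $\Delta$,
which is open in $\zeta^*\Lambda$. Let $\Delta'\subset\Lambda$ and
$O_i'\subset ZX$ be the images of $\Delta$ and $O_i$ under the fppf morphisms
induced by $\zeta$. They are open, and the $O_i'$ are $S$-dense by (P1). By
\eqref{eq:graph} we have $\Delta=\Lambda\times_{p_i,ZX}O_i$ for $i=1,2$. Hence
$\Delta'=\Lambda\cap p_i^{-1}(O_i')$, and the base change of
$p_i\colon\Delta'\to O_i'$ along $O_i\to O_i'$ is the isomorphism
$\Delta\to O_i$. By (P3), both maps $\Delta'\to O_i'$ are isomorphisms. So
$\Delta'$ is the graph of a representative of some $\theta\in\Bir(Z)$, and
$\theta_\zeta$ agrees with $\psi$ on $O_1$.

Any $\theta$ with $\theta_\zeta=\psi|_V$ satisfies
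$\zeta^*\Lambda(\theta)=\zeta^*\Lambda$ by \eqref{eq:pullback}. Thus
$\Lambda(\theta)=\Lambda$ by (P3), which also gives uniqueness.

(2) By \eqref{eq:pullback}, $x$ and $y$ classify the same subscheme
$\Lambda(\theta_x)=\Lambda(\theta_y)$.

(3) By \eqref{eq:pullback}, $f^*\Lambda(g)=z^*\Lambda$, which is flat over $T$.
By (P3), $\Lambda(g)$ is flat over $U$. Its classifying morphism
$m\colon U\to\Hilb_{XX}$ satisfies $m\circ f=z$, so by (P3) it is a flat
morphism to $Z$. Finally $\Lambda(\theta_m)=m^*\Lambda=\Lambda(g)$, so
$\theta_m=g$.
\end{proof}

Viewed over $Z(\psi)$, the family $\theta$ is the \emph{canonical family}
$\tpsi$ of \cite{OG}.

\section{Group Chunks from \texorpdfstring{$S$}{S}-Rational Families}

After stating the theorem precisely, we construct the operation on $Z$ and then
shrink $Z$ to obtain a group chunk.

\subsection{Statement of the Main Result}

\begin{dfn}
An \emph{Artin group chunk} is a pair $(D,W)$, where $D$ is an fppf $S$-scheme
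whose fibers are separated and without embedded components, and $W\subset D^3$
is a subscheme satisfying the following conditions.
\begin{enumerate}
\item Each $\rho_{ij}\colon W\to D^2$, $i<j$, is an open immersion whose image
is $D$-dense with respect to both projections $D^2\to D$.
\item The partial operation with graph $W$ satisfies $(xy)z=x(yz)$ at all
scheme-valued points where both sides are defined.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:main}
Over a Noetherian scheme $S$, let $A$ be fppf with geometrically integral
fibers, $X$ be $S$-birationally projective, and $Y$ be locally Noetherian. Let
$\phi$ be an invertible family from $X$ to $Y$ over $A$. Assume that
$\psi=\phi^\dagger*\phi$ is tame, and that the $S$-rational maps
$q_1,q_2\colon A^2\dto AZ(\psi)$ given by
\[
q_1(a,b)=(a,\zeta_\psi(a,b)),\qquad q_2(a,b)=(b,\zeta_\psi(a,b))
\]
are faithfully flat. Then:
\begin{enumerate}
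\item The closed graphs of $\tpsi*\tpsi$, $\tpsi^\dagger*\tpsi$ and
$\tpsi*\tpsi^\dagger$ are $S$-generically flat. The first is classified by a
faithfully flat $S$-rational map $m_{12}\colon Z(\psi)^2\dto Z(\psi)$, along
which $\tpsi$ pulls back to $\tpsi*\tpsi$.
\item There are $S$-dense opens $U\subset\dom(m_{12})$ and $D\subset Z(\psi)$
such that, if $\Gamma$ is the graph of $m_{12}|_U$ and $W=\Gamma\cap D^3$, then
$W$ is $S$-dense in $\Gamma$ and $(D,W)$ is an Artin group chunk.
\end{enumerate}
\end{thm}

Tameness includes the condition that $A^2$ is of finite type, so $A$ is an
$S$-variety. We are therefore in Situation~\ref{sit} with $B=A^2$, and we keep
the notation $V,Z,\zeta,\theta$. As $Z$ is $S$-dense in $Z(\psi)$, we may work
with $Z$ throughout. The next two remarks are not used in the proof.

\begin{rem}
It is enough to assume that one of the $q_i$ is faithfully flat. Let $\sigma$
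exchange the factors of $A^2$. On $V\cap\sigma V$ we have
$(\theta^{-1})_\zeta=\theta_{\zeta\sigma}$, so
Proposition~\ref{prop:descent}(3) gives a flat $\tau\colon Z\dto Z$ with
$\tau\zeta=\zeta\sigma$. Then $q_{3-i}=(\id_A\times\tau)\circ q_i\circ\sigma$.
\end{rem}

\begin{rem}
It is also enough to assume that $q_i$ is dominant on each fiber over $S$. A
morphism of $S$-varieties with this property is flat at the generic point of
each fiber, by the fiberwise criterion \cite[11.3.10]{EGA}. Its flat locus is
open \cite[11.1.1]{EGA}, and hence $S$-dense. If $S$ is the spectrum of a field
and $X$ is a variety, then $X$ has a projective model, and tameness follows
from generic flatness applied to $\Lambda(\psi)$ and to $\zeta_\psi$. This
recovers the version of the theorem over fields given in \cite{OG}.
\end{rem}

\subsection{Constructing the Partial Magma}

\begin{prop}\label{prop:magma}
Under the hypotheses of Theorem~\ref{thm:main}, conclusion \textup{(1)} holds.
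Moreover, $m_{12}$ has a representative whose graph $\Gamma\subset Z^3$ has the
following properties: each $\rho_{ij}\colon\Gamma\to Z^2$ is an open immersion
with $S$-dense image, and the partial operation with graph $\Gamma$ is
associative.
\end{prop}

\begin{proof}
Write $(a,b,c)$ for the coordinates on $A^3$, and define $t\colon A^3\dto Z^3$
by
\[
t=(t_1,t_2,t_3)=\bigl(\zeta(a,b),\ \zeta(b,c),\ \zeta(a,c)\bigr).
\]
The three pairs $(t_1,t_2)$, $(t_1,t_3)$, $(t_2,t_3)$ are flat. Indeed, they are
the composites of $\zeta\times\id_Z$ with the maps sending $(a,b,c)$ to
\[
(a,b,\zeta(b,c)),\qquad (a,b,\zeta(a,c)),\qquad (b,c,\zeta(a,c)),
\]
and up to reordering coordinates these maps are $\id_A\times q_1$,
$\id_A\times q_1$ and $\id_A\times q_2$. Choose an $S$-dense open
$\Omega\subset A^3$ on which $(a,b),(b,c),(a,c)$ lie in $V$ and each $(t_i,t_j)$
is a flat morphism. Then $(t_i,t_j)$ is fppf from $\Omega$ onto an $S$-dense
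open $U_{ij}\subset Z^2$.

In the group $\Bir(\Omega)$ we have
\begin{equation}\label{eq:key}
\theta_{t_1}\theta_{t_2}=(\phi_a^{-1}\phi_b)(\phi_b^{-1}\phi_c)
=\phi_a^{-1}\phi_c=\theta_{t_3}.
\end{equation}
Solve this for each of its three terms. That is, define elements of $\Bir(Z^2)$
by
\[
g_{12}=\theta_{\rho_1}\theta_{\rho_2},\qquad
g_{13}=\theta_{\rho_1}^{-1}\theta_{\rho_2},\qquad
g_{23}=\theta_{\rho_2}\theta_{\rho_1}^{-1},
\]
so that $(g_{ij})_{(t_i,t_j)}=\theta_{t_k}$ for $\{i,j,k\}=\{1,2,3\}$ and $i<j$.
By Proposition~\ref{prop:descent}(3), $\Lambda(g_{ij})$ is flat over $U_{ij}$
and is classified by a flat morphism $m_{ij}\colon U_{ij}\to Z$ with
\[
m_{ij}(t_i,t_j)=t_k,\qquad \theta_{m_{ij}}=g_{ij}|_{U_{ij}}.
\]
The $g_{ij}$ are the three families in conclusion (1), with the coordinates of
the last one exchanged. This proves (1).

Let $\Gamma_{ij}\subset Z^3$ be the graph of $m_{ij}$, with the value placed in
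the $k$th coordinate. The morphism $t\colon\Omega\to Z^3$ factors through each
$\Gamma_{ij}$, and $\Omega\to\Gamma_{ij}\simeq U_{ij}$ is fppf. By (P3), each
$\Gamma_{ij}$ is contained in the other two. They are thus a single subscheme
$\Gamma$, which $\rho_{ij}$ maps isomorphically onto $U_{ij}$.

Finally, write $xy$ for $m_{12}(x,y)$. Let $N\subset Z^3$ be the open on which
both $(xy)z$ and $x(yz)$ are defined, where $x,y,z$ are the coordinates. Since
$m_{12}$ is flat, both expressions are flat morphisms $N\to Z$, and
\[
\theta_{(xy)z}=\theta_x\theta_y\theta_z=\theta_{x(yz)}\quad\text{in }\Bir(N).
\]
They are equal by Proposition~\ref{prop:descent}(2).
\end{proof}

\subsection{Constructing the Group Chunk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove (2). Take $\Gamma$ from Proposition~\ref{prop:magma}, and
put
\[
U=\rho_{12}(\Gamma),\qquad
D=\rho_1(\Gamma)\cap\rho_2(\Gamma)\cap\rho_3(\Gamma),\qquad
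W=\Gamma\cap D^3.
\]
Each $\rho_i\colon\Gamma\to Z$ is a flat morphism of $S$-varieties. Hence $D$ is
an $S$-dense open of $Z$, and so is a separated $S$-variety, and $W$ is an
$S$-dense open of $\Gamma$. The maps $\rho_{ij}\colon W\to D^2$ are open
immersions, and associativity is inherited from $\Gamma$.

By (P1) over the base $D$, the required $D$-density amounts to surjectivity of
each $\rho_i\colon W\to D$. Let $x\in D$. The fiber $\Gamma_x$ of
$\rho_i\colon\Gamma\to Z$ is nonempty by the choice of $D$. For each $j\ne i$,
the projection $\rho_j$ identifies $\Gamma_x$ with an open of the integral
scheme $Z_{k(x)}$. So $\Gamma_x$ is irreducible, and the two opens
$\rho_j^{-1}(D_{k(x)})\subset\Gamma_x$, $j\neq i$, are nonempty. Their
intersection, which is the fiber of $W$ over $x$, is therefore nonempty.
\end{proof}

\end{document}
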